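\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Thm}{Theorem}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}

\begin{document}

\title{Thickness of fronts for QG and 2D Euler equations\\ by the triangle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Abstract}

We give a short proof of the theorem of C\'ordoba and Fefferman that a semi-uniform front of the Quasi-geostrophic equation thins at most at a double exponential rate. The potential estimate at the center of their proof is reduced to the triangle inequality and the integral $\int_0^1 dr/(r+h)$. The same argument covers the plane, the torus and the 2D Euler equation.

\section{Introduction}

Constantin, Majda and Tabak \cite{CMT} observed numerically that a hyperbolic saddle in the level sets of a Quasi-geostrophic (QG) solution closes rapidly into a front, and they raised the possibility of a singularity. The computations of Ohkitani--Yamada \cite{OY} and Constantin--Nie--Sch\"orghofer \cite{CNS} pointed to double exponential growth instead. C\'ordoba \cite{C} then proved a double exponential lower bound for the angle of a simple hyperbolic saddle.

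For a general incompressible flow, C\'ordoba and Fefferman \cite{CF2} used the area between two level curves to show that the curves cannot collapse onto one arc at time $T$ if $\int_0^T\|u\|_{L^\infty}dt<\infty$. For QG they proved the following in \cite{CF}, with no hypothesis on the velocity:
\begin{center}
\emph{If the gap between two level curves stays comparable along a front,\\ then it is larger than $e^{-e^{At+B}}$.}
\end{center}
Growth bounds under other geometric hypotheses were later found by Deng, Hou, Li and Yu \cite{DHLY}.

The only proof of this theorem that we know is the one in \cite{CF}. Its main step is a log-Lipschitz bound for the stream function, taken from \cite[Lemma 1]{C}. To compare the values at two nearby points, the plane is cut into three regions according to the distance between the points. The inner region is handled by the size of the kernel. The middle one needs the gradient of the kernel and a comparison of distances along a segment. The outer one uses conservation of energy.

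In this paper a single pointwise inequality takes the place of those three estimates. If two points are at most $h$ apart, then their distances from any third point lie in an interval $[r,r+h]$, and on that interval a decreasing kernel $k$ varies by
\[
k(r)-k(r+h).
\]
For $k=1/r$ this equals $h/(r(r+h))$, and the area element $r\,dr$ cancels the singularity. The singular kernel is never differentiated and the gap need not be small. We also obtain the motion of the level curves from a tangency argument, which allows the scalar to have critical points on them.

The plan of applying Gronwall's lemma to the area between the curves belongs to \cite{CF}, and we keep it. The log-Lipschitz bound itself is classical, and only its derivation is changed here. An algebraic identity for differences of the Biot--Savart kernel is used in a similar spirit in \cite[Chapter 8]{MB}. No lemma from these works is assumed below.

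We consider two equations, for $x$ in $\Omega=\mathbb R^2$ or $\mathbb R^2/\mathbb Z^2$ and $0\le t<T^*\le\infty$. We write $\nabla^\perp=(-\partial_{x_2},\partial_{x_1})$.

\begin{center}
\underline{The QG Equation}
\end{center}
The temperature $\theta$ satisfies
\begin{equation}\label{qg}
\partial_t\theta+u\cdot\nabla\theta=0,\qquad u=\nabla^\perp\psi,\qquad \psi=(-\Delta)^{-1/2}\theta .
\end{equation}

\begin{center}
\underline{The 2D Euler Equation}
\end{center}
The vorticity $\omega$ satisfies
\begin{equation}\label{euler}
\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=\nabla^\perp\psi,\qquad \psi=(-\Delta)^{-1}\omega .
\end{equation}

Solutions are smooth, with initial data $\theta_0,\omega_0\in L^1\cap L^\infty$. They are carried by the area-preserving flow of $u$, so their $L^1$ and $L^\infty$ norms are constant in time. On the torus, negative powers of $-\Delta$ act on the nonzero Fourier modes, and $|x-y|$ denotes the distance in the torus.

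\section{Results}

Let $q$ stand for $\theta$ or $\omega$. Consider two level curves $x_2=\phi_i(x_1,t)$, $i=1,2$, with $\phi_i\in C^1([a,b]\times[0,T^*))$ and
\begin{equation}\label{level}
q(x_1,\phi_i(x_1,t),t)=G_i
\end{equation}
for constants $G_i$. In calling them level curves we understand that $q(\cdot,t)$ is not constant on any disc centered on them. This is weaker than the condition $\partial_{x_2}q\neq0$, which is implicit in \cite{CF}, where one divides by $\partial_{x_2}q$. Some such condition is needed, since every moving graph satisfies \eqref{level} when $q\equiv0$.

The space-time vector field $(u,1)$ is tangent to the surface $x_2=\phi_i(x_1,t)$. Otherwise it would be transversal at some interior point, and the trajectories crossing the surface would fill a neighborhood of that point on which $q=G_i$. Tangency means that
\begin{equation}\label{motion}
\partial_t\phi_i=u_2-u_1\,\partial_{x_1}\phi_i=\frac{\partial}{\partial x_1}\Big(\psi(x_1,\phi_i(x_1,t),t)\Big).
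\end{equation}

Following \cite{CF}, we say that the curves form a \emph{semi-uniform front} of length $L=b-a$ if there is a constant $c\in(0,1]$ such that
\[
\delta(t):=\min_{a\le x_1\le b}|\phi_2-\phi_1|\ \ge\ c\max_{a\le x_1\le b}|\phi_2-\phi_1|
\qquad\text{for all }t\in[0,T^*).
\]
We call $\delta(t)$ the \emph{thickness}. A lower bound for it bounds the gap at every point of the front. The two curves are distinct at $t=0$, so $\delta(0)>0$, and we label them so that $\phi_2>\phi_1$ at that time.

It suffices to prove the theorems below on the largest interval $[0,T)$ on which $\delta>0$. Indeed, their lower bounds and the continuity of $\delta$ then force $T=T^*$. On that interval put
\[
h(t)=\frac1{cL}\int_a^b(\phi_2-\phi_1)\,dx_1 .
\]
The mean gap is $ch$, so semi-uniformity gives
\begin{equation}\label{compare}
c^2h\le\phi_2-\phi_1\le h\qquad\text{on }[a,b].
\end{equation}
Integrating \eqref{motion} in $x_1$ and using \eqref{compare} at the two ends, we get
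\begin{equation}\label{area}
cL\,|h'|=\Big|\big[\psi(x_1,\phi_2,t)-\psi(x_1,\phi_1,t)\big]_{x_1=a}^{x_1=b}\Big|
\le2\sup_{|z-z'|\le h}|\psi(z,t)-\psi(z',t)| .
\end{equation}

\begin{Thm}[C\'ordoba--Fefferman]
The thickness of a semi-uniform front of a QG solution obeys
\[
\delta(t)>e^{-e^{At+B}}\qquad\text{for all }t\in[0,T^*),
\]
where $A$ and $B$ depend only on $L$, $c$, $\delta(0)$ and the norm of $\theta_0$ in $L^1\cap L^\infty$.
\end{Thm}

\noindent Proof: We have $\psi=K*\theta$, where
\begin{equation}\label{kernel}
K(y)=k(|y|)+H(y),\qquad k(r)=\frac1{2\pi}\Big(\frac1r-1\Big)_+ ,
\end{equation}
and $H$ is Lipschitz with an absolute constant $\kappa$. On the plane $K(y)=1/(2\pi|y|)$, so $H(y)=\frac1{2\pi}\min(1,1/|y|)$ and $\kappa=\frac1{2\pi}$. On the torus this is the standard form of the periodic kernel, whose proof we recall in Remark 1.

Let $|z-z'|\le h$ and put $g(r)=k(r)-k(r+h)\ge0$. If $r$ is the smaller of $|z-y|$ and $|z'-y|$, the triangle inequality puts both numbers in $[r,r+h]$. As $k$ is nonincreasing, its values at these two numbers differ by at most $g(r)$. Hence
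\[
|K(z-y)-K(z'-y)|\le g(|z-y|)+g(|z'-y|)+\kappa h .
\]
We integrate against $|\theta(y,t)|$, using polar coordinates and the fact that $g(r)=0$ for $r\ge1$:
\begin{equation}\label{main}
|\psi(z,t)-\psi(z',t)|\le4\pi\|\theta_0\|_{L^\infty}\int_0^1g(r)\,r\,dr+\kappa h\,\|\theta_0\|_{L^1}.
\end{equation}
Now
\[
2\pi\int_0^1g(r)\,r\,dr\le\int_0^1\Big(\frac1r-\frac1{r+h}\Big)r\,dr=\int_0^1\frac{h\,dr}{r+h}=h\log\Big(1+\frac1h\Big).
\]
So \eqref{area} gives $|h'|\le AhY$, where
\[
Y=1+\log\Big(1+\frac1h\Big),\qquad A=\frac{4\|\theta_0\|_{L^\infty}+2\kappa\|\theta_0\|_{L^1}}{cL}.
\]
Thus $Y'=-h'/(h(1+h))\le AY$, and $Y(t)\le Y(0)e^{At}$. By \eqref{compare} we have $\delta(t)\ge c^2h(t)$ and $h(0)\ge\delta(0)$. Therefore
\[
\log\frac1{\delta(t)}<2\log\frac1c+Y(t)\le e^{At+B},
\]
where $e^B=2\log(1/c)+1+\log(1+1/\delta(0))$. \qed

\begin{Thm}[C\'ordoba--Fefferman]
The thickness of a semi-uniform front of a 2D Euler solution obeys
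\[
\delta(t)>e^{-(At+B)}\qquad\text{for all }t\in[0,T^*),
\]
where $A$ and $B$ depend only on $L$, $c$, $\delta(0)$ and the norm of $\omega_0$ in $L^1\cap L^\infty$.
\end{Thm}

\noindent Proof: The kernel again has the form $k(|y|)+H(y)$ with $H$ Lipschitz, this time with $k(r)=\frac1{2\pi}(\log\frac1r)_+$. On the plane $H(y)=-\frac1{2\pi}(\log|y|)_+$. So \eqref{main} holds with $\omega_0$ in place of $\theta_0$, and now
\[
2\pi\, g(r)\,r\le r\log\Big(1+\frac hr\Big)\le h .
\]
By \eqref{area}, $|h'|\le Ah$, where $A$ is defined from $\omega_0$ as above. Hence $\delta(t)\ge c^2\delta(0)e^{-At}$, and we may take $B=1-\log(c^2\delta(0))$. \qed

\begin{Rem}
Here is the standard reason why the periodic kernel $K$ has the form used above (compare \cite[Chapter VII]{SW}). Let $K_0$ be the planar kernel of either equation. Let $\eta$ be a smooth radial cutoff, equal to $1$ near $0$ and supported in $|y|<1/2$. For $n\neq0$, the $n$-th Fourier coefficient of $K-\eta K_0$ on the torus is the planar Fourier transform of $(1-\eta)K_0$ at $n$. This decays faster than any power of $|n|$, because all derivatives of $(1-\eta)K_0$ of order at least three are integrable. So $K-\eta K_0$ is smooth. Also $\eta K_0-k(|y|)$ is a Lipschitz function of the distance $|y|$. The sum of these two functions is $H$.
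\end{Rem}

\begin{Rem}
The curves enter the proofs only through \eqref{motion} and semi-uniformity. The theorems therefore hold for any semi-uniform pair of $C^1$ graphs that move with the fluid. Moreover, for an arbitrary stream function, \eqref{area} gives
\[
\delta(t)\ge c^2\delta(0)\exp\Big(-\frac2{cL}\int_0^t\|u(\cdot,s)\|_{L^\infty}\,ds\Big).
\]
This is the estimate for 2D ideal magnetohydrodynamics indicated at the end of \cite{CF}.
\end{Rem}

\end{document}
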